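\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\W}{\operatorname{W}}

\title{The threshold and the error term in the uniform witness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\W_{d,s}(n)\) be the largest size of a \((d+1)\)-uniform family on \([n]\) in which each member has a missing trace of size \(s\). Extending the Erd\H{o}s--Ko--Rado theorem, Chao, Xu, Yip and Zhang conjectured that \(\W_{d,s}(n)=\binom{n-1}{d}\). For \(\frac{d+2}{2}\le s\le d-1\), Xu recently exceeded this value by a term of order \(n^{2s-d-2}\). He asked whether this order is optimal, and whether the conjecture also fails in the last open case \(d=2s-1\).

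We raise the excess to order \(n^{d-2}\), which is best possible, and obtain
\(
\W_{d,s}(n)=\binom{n-1}{d}+\Theta_d(n^{d-2})
\)
for all \(\frac{d+4}{2}\le s\le d-1\). We also prove the conjecture for \(d=2s-1\) and large \(n\). Hence, for large \(n\), the conjecture holds if and only if \(s\le\frac{d+1}{2}\) or \(s=d\).
\end{abstract}

\section{Introduction}

Many questions in extremal set theory ask when a star, that is, the family of all sets of a given size through one point, is the largest family with some property. The model result is the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}: if \(n\ge2(d+1)\), then no intersecting family in \(\binom{[n]}{d+1}\) has more than \(\binom{n-1}{d}\) members.

This paper concerns a weakening of the intersection property that comes from VC-dimension. The trace of a family \(\cF\) on a set \(S\) is \(\Tr_{\cF}(S)=\{F\cap S:F\in\cF\}\), and the VC-dimension of \(\cF\) is the maximum of \(|S|\) over all \(S\) with \(\Tr_{\cF}(S)=2^S\). So \(\cF\subseteq\binom{[n]}{d+1}\) has VC-dimension at most \(d\) precisely when each edge \(F\in\cF\) has a \emph{witness}, meaning a subset of \(F\) that does not belong to \(\Tr_{\cF}(F)\). The intersecting families are those in which the empty set is a witness of every edge.

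Frankl and Pach~\cite{FP} showed that VC-dimension at most \(d\) forces \(|\cF|\le\binom nd\). They and Erd\H{o}s~\cite{Erdos} expected the star to be optimal for large \(n\), but Ahlswede and Khachatrian~\cite{AK} found a family with \(\binom{n-1}{d}+\binom{n-4}{d-2}\) edges. Further examples of this size are due to Mubayi and Zhao~\cite{MZ}, and larger ones for \(d\ge3\) to Tran and Xu~\cite{TX} and to Zhao and Ge~\cite{ZG,ZG2}. In the other direction, following work in~\cite{MZ,GXYZZ,CXYZ}, Yang and Yu~\cite[Theorem 1.1]{YY} proved that every \(\cF\subseteq\binom{[n]}{d+1}\) of VC-dimension at most \(d\) satisfies
\begin{equation}\label{eq:YY}
|\cF|\le\binom{n-1}{d}+O_d(n^{d-2}).
\end{equation}

Chao, Xu, Yip and Zhang~\cite{CXYZ} suggested that the star becomes optimal again once the size of the witnesses is prescribed. Call \(\cF\subseteq\binom{[n]}{d+1}\) an \emph{\(s\)-witness family} if each \(F\in\cF\) has a witness \(B_F\) with exactly \(s\) elements, and let \(\W_{d,s}(n)\) denote the largest size of such a family. Stars show that \(\W_{d,s}(n)\ge\binom{n-1}{d}\) for \(0\le s\le d\).

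\begin{conj}[\cite{CXYZ}]\label{conj:witness}
If \(0\le s\le d\) and \(n\ge2(d+1)\), then \(\W_{d,s}(n)=\binom{n-1}{d}\).
\end{conj}

For \(s=0\) this is the Erd\H{o}s--Ko--Rado theorem. The case \(s=d\), and the case \(s=1\) with \(n\) large, were settled in~\cite{CXYZ}. Chao, Xu and Zakharov~\cite{CXZ} then proved the conjecture for \(1\le s\le\frac d2\) and large \(n\). However, Xu~\cite{Xu} disproved it for \(\frac{d+2}{2}\le s\le d-1\) by showing that
\begin{equation}\label{eq:Xu}
\W_{d,s}(n)\ge\binom{n-1}{d}+\binom{n-2(d+1-s)-2}{2s-d-2}
\end{equation}
for all \(n\ge2(d+1)\). He raised two questions. Is \(n^{2s-d-2}\) the true order of the excess over the star? And can \(\W_{2s-1,s}(n)>\binom{n-1}{2s-1}\) hold for a fixed \(s\ge2\) and infinitely many \(n\)?

Our first result shows that the excess is in general much larger than in~\eqref{eq:Xu}.

\begin{theorem}\label{thm:lower}
Let \(\frac{d+2}{2}\le s\le d-1\) and \(n\ge2(d+1)\), and put \(t=d-s\). Then
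\[
\W_{d,s}(n)-\binom{n-1}{d}\ge
\begin{cases}
\left\lfloor\frac{n-4}{d-2}\right\rfloor^{d-2}&\text{if }2s-d\ge4,\\[6pt]
\binom{2t}{t+1}\left\lfloor\frac{n-d}{t+1}\right\rfloor^{t+1}&\text{if }2s-d=3,\\[6pt]
\binom{2t}{t+1}^2&\text{if }2s-d=2.
\end{cases}
\]
Consequently, for fixed \(d\) and \(s\) with \(\frac{d+4}{2}\le s\le d-1\),
\[
\W_{d,s}(n)=\binom{n-1}{d}+\Theta_d(n^{d-2}).
\]
\end{theorem}

When \(2s-d\ge4\), the excess in~\eqref{eq:Xu} is multiplied by a factor of order \(n^{2(d-s)}\) and reaches the order allowed by~\eqref{eq:YY}. In this range, prescribing the size of the witnesses therefore changes the second-order term of the Erd\H{o}s--Frankl--Pach problem by at most a constant factor. When \(2s-d=3\), the excess grows from order \(n\) to order \(n^{(d-1)/2}\). When \(2s-d=2\), it grows from \(1\) to \(\binom{d-2}{d/2}^2\), which is an improvement for \(d\ge6\).

Our second result answers the second question in the negative.

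\begin{theorem}\label{thm:upper}
For every \(s\ge2\) and all sufficiently large \(n\),
\[
\W_{2s-1,s}(n)=\binom{n-1}{2s-1}.
\]
\end{theorem}

With the results of~\cite{EKR,CXYZ,CXZ,Xu} quoted above, this decides Conjecture~\ref{conj:witness} for every pair \((d,s)\) once \(n\) is large.

\begin{corollary}
Let \(0\le s\le d\), and let \(n\) be sufficiently large in terms of \(d\). Then \(\W_{d,s}(n)=\binom{n-1}{d}\) if and only if \(s\le\frac{d+1}{2}\) or \(s=d\).
\end{corollary}

\section{Proof of Theorem~\ref{thm:lower}}

Our families lie in the union of two stars. They arise from two \(d\)-uniform families that together cover all \(d\)-sets, and the excess over the star is the size of their overlap. This scheme underlies the constructions in~\cite{MZ,Xu} and is made explicit in~\cite{ZG}. We start from a threshold partition of the \(d\)-sets, as Chao, Xu and Zakharov~\cite{CXZ} do in their non-star examples of size \(\binom{n-1}{d}\). The new step is to create a large overlap, with a product structure, in the layer at the threshold.

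Let \(m>t\ge1\). We say that \(\cX\subseteq\binom Pm\) is \emph{\(t\)-deficient on \(P\)} if every \(H\in\binom Pm\), whether or not it lies in \(\cX\), has a subset of size \(m-t\) that is not in \(\Tr_{\cX}(H)\).

\begin{lemma}\label{lem:product}
Let \(t=d-s\ge1\), and write \(d=m+\ell\) with \(m,\ell\ge t+1\). Let \(P\) and \(Q\) partition \(V=[n]\setminus\{1,2\}\). If \(\cX\subseteq\binom Pm\) is \(t\)-deficient on \(P\) and \(\cY\subseteq\binom Q\ell\) is \(t\)-deficient on \(Q\), then
\[
\W_{d,s}(n)\ge\binom{n-1}{d}+|\cX||\cY|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Call \(G\in\binom Vd\) \emph{balanced} if \(|G\cap P|=m\), or equivalently \(|G\cap Q|=\ell\). Define \(\cG_1,\cG_2\subseteq\binom Vd\) by
\begin{align*}
\cG_1&=\{G:|G\cap Q|>\ell\}\cup\{G\text{ balanced}:G\cap Q\in\cY\},\\
\cG_2&=\{G:|G\cap P|>m\}\cup\{G\text{ balanced}:G\cap Q\notin\cY\text{ or }G\cap P\in\cX\},
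\end{align*}
and set
\[
\cF=\bigg\{\{1,2\}\cup A:A\in\binom{V}{d-1}\bigg\}\cup\big\{\{1\}\cup G:G\in\cG_1\big\}\cup\big\{\{2\}\cup G:G\in\cG_2\big\}.
\]
We have \(\cG_1\cup\cG_2=\binom Vd\) and \(\cG_1\cap\cG_2=\{X\cup Y:X\in\cX,\ Y\in\cY\}\). Therefore
\[
|\cF|=\binom{n-2}{d-1}+\binom{n-2}{d}+|\cX||\cY|=\binom{n-1}{d}+|\cX||\cY|.
\]

\begin{claim}\label{claim:cross}
For \(i\in\{1,2\}\), every \(G\in\cG_i\) has an \(s\)-subset \(B\) such that \(G\cap G'\ne B\) for all \(G'\in\cG_{3-i}\).
\end{claim}

\begin{poc}
Note that \(s=m+\ell-t\ge\max\{m,\ell\}+1\). Note also that members of \(\cG_1\) have at most \(m\) points in \(P\), and members of \(\cG_2\) have at most \(\ell\) points in \(Q\).

Suppose first that \(G\) is not balanced. If \(G\in\cG_1\), let \(B\) be an \(s\)-subset of \(G\) with at least \(\ell+1\) points in \(Q\). If \(G\in\cG_2\), let \(B\) be an \(s\)-subset of \(G\) with at least \(m+1\) points in \(P\). In either case no member of the other family contains \(B\).

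Next let \(G\in\cG_1\) be balanced, so that \(G\cap Q\in\cY\). Choose an \((m-t)\)-set \(H_0\subseteq G\cap P\) outside \(\Tr_{\cX}(G\cap P)\), and let \(B=H_0\cup(G\cap Q)\). Suppose that \(G\cap G'=B\) with \(G'\in\cG_2\). Since \(|G'\cap Q|\le\ell\), the set \(G'\) is balanced and \(G'\cap Q=G\cap Q\in\cY\). The definition of \(\cG_2\) then gives \(G'\cap P\in\cX\). But \(G'\cap P\) meets \(G\cap P\) exactly in \(H_0\), a contradiction.

Finally let \(G\in\cG_2\) be balanced. Choose an \((\ell-t)\)-set \(H_0\subseteq G\cap Q\) outside \(\Tr_{\cY}(G\cap Q)\), and let \(B=(G\cap P)\cup H_0\). Suppose that \(G\cap G'=B\) with \(G'\in\cG_1\). Since \(|G'\cap P|\le m\), the set \(G'\) is balanced, and so \(G'\cap Q\in\cY\). But \(G'\cap Q\) meets \(G\cap Q\) exactly in \(H_0\), again a contradiction.
\end{poc}

Every edge of \(\cF\) meets \(\{1,2\}\). Hence any \(s\)-subset of \(A\) is a witness of \(\{1,2\}\cup A\), and such a subset exists because \(s\le d-1\). For \(F=\{i\}\cup G\) with \(G\in\cG_i\), take the set \(B\) from Claim~\ref{claim:cross}. An edge \(F'\) with \(F\cap F'=B\) would avoid \(i\), so it would equal \(\{3-i\}\cup G'\) with \(G'\in\cG_{3-i}\) and \(G\cap G'=B\). The claim excludes this. Thus \(\cF\) is an \(s\)-witness family.
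\end{proof}

We now need large deficient families. The main one rests on the pigeonhole argument familiar from Tur\'an's problem, and it contains a positive proportion of all \(m\)-sets through a point.

\begin{lemma}\label{lem:deficient}
Let \(t\ge1\). Each of the following families \(\cX\) is \(t\)-deficient on \(P\).
\begin{enumerate}
\item[\textup{(a)}] For \(m\ge t+2\) and a partition \(P=\{p\}\cup P_1\cup\dots\cup P_{m-1}\), the family \(\cX\) of all sets \(\{p,x_1,\dots,x_{m-1}\}\) with \(x_j\in P_j\) for every \(j\).
\item[\textup{(b)}] For \(m=t+1\) and a set \(Z\subseteq P\) of size \(2t\), the family \(\cX=\binom{Z}{t+1}\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:deficient}]
Fix \(H\in\binom Pm\).

(a) If \(p\in H\), then all members of \(\Tr_{\cX}(H)\) contain \(p\), so any \((m-t)\)-subset of \(H\setminus\{p\}\) is missing. If \(p\notin H\), then two points of \(H\) lie in the same part \(P_j\). As \(m-t\ge2\), some \((m-t)\)-subset of \(H\) contains both of them, and no member of \(\cX\) contains this subset.

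(b) Here we need a missing singleton. If \(H\not\subseteq Z\), take a point of \(H\setminus Z\). If \(H\subseteq Z\), then every member of \(\cX\) meets \(H\) in at least two points, so any point of \(H\) will do.
\end{proof}

To prove Theorem~\ref{thm:lower}, observe that \(2s-d=d-2t\), and apply Lemma~\ref{lem:product} as follows.

If \(d\ge2t+4\), take \(m=t+2\) and \(\ell=d-m\ge t+2\), and use Lemma~\ref{lem:deficient}(a) on both \(P\) and \(Q\). Apart from the two distinguished points, \(V\) has \(n-4\) points, and these are to be divided into \((m-1)+(\ell-1)=d-2\) parts. Dividing them as equally as possible gives \(|\cX||\cY|\ge\lfloor\frac{n-4}{d-2}\rfloor^{d-2}\).

If \(d=2t+3\), take \(m=t+1\), \(\ell=t+2\) and \(|P|=2t\). Use (b) on \(P\) and (a) on \(Q\). The \(t+1\) parts in \(Q\) share \(n-2t-3=n-d\) points, which gives \(|\cX||\cY|\ge\binom{2t}{t+1}\lfloor\frac{n-d}{t+1}\rfloor^{t+1}\).

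If \(d=2t+2\), take \(m=\ell=t+1\) and use (b) on both sides. This is possible since \(|V|\ge4t\), and it gives \(|\cX||\cY|=\binom{2t}{t+1}^2\).

Lastly, an \(s\)-witness family has VC-dimension at most \(d\), so~\eqref{eq:YY} supplies the upper bound in the final assertion. This proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:upper}}

Fix \(s\ge2\), put \(d=2s-1\), and let \(n\) be large. All constants in this section, including those implicit in \(O(\cdot)\) and \(\Omega(\cdot)\), depend only on \(s\). Let \(\cF\subseteq\binom{[n]}{2s}\) be an \(s\)-witness family with \(|\cF|\ge\binom{n-1}{d}\), and fix a witness \(B_F\) of size \(s\) for each edge \(F\). We must show that \(|\cF|\le\binom{n-1}{d}\).

The injection \(\varphi\) below, and the use of uncovered \(d\)-sets arising from two different roots, are taken from Chao, Xu and Zakharov~\cite[Section 2.1]{CXZ}; related injections appear in~\cite{CXYZ,YY}. Their proof for \(d\ge2s\) goes on to show that \(\cF\) is close to a star and to compare the two families. For \(d=2s-1\), their own examples show that \(\cF\) can be far from every star. We replace this step with the much weaker Lemma~\ref{lem:center} and a charging argument based on subsets of the witnesses.

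A \(d\)-set contained in no edge is a \emph{hole}. An \(s\)-set \(B\) is \emph{rooted} if some point outside \(B\) belongs to every edge that contains \(B\). For each rooted \(B\) we fix one such point \(c(B)\), the \emph{root} of \(B\). Since edges have only \(d+1\) points, we have the following fact.
\begin{equation}\label{eq:hole}
\parbox{0.85\textwidth}{If \(B,B'\) are rooted, \(|B\cap B'|=1\), and \(c(B),c(B')\) are distinct points outside \(B\cup B'\), then \(B\cup B'\) is a hole.}
\end{equation}
An edge \(F\) is \emph{regular} if \(B_F\) is rooted, and then we put \(\varphi(F)=F\setminus\{c(B_F)\}\). This \(d\)-set contains \(B_F\) but not its root, so \(F\) is the only edge containing \(\varphi(F)\). In particular, \(\varphi\) is injective.

\begin{lemma}\label{lem:unrooted}
If an \(s\)-set \(B\) is not rooted, then at most \(s^2n^{s-2}\) edges \(F\) satisfy \(B_F=B\).
\end{lemma}

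\begin{proof}[Proof of Lemma~\ref{lem:unrooted}]
We may assume that some edge \(F_0\) contains \(B\). As \(B\) is not rooted, for each \(x\in F_0\setminus B\) there is an edge \(F_x\supseteq B\) with \(x\notin F_x\). If \(B_F=B\), then \(F\setminus B\) meets every edge containing \(B\). So \(F\setminus B\) contains some \(x\in F_0\setminus B\), and also a point of \(F_x\setminus B\), which differs from \(x\). There are at most \(s^2\) choices for these two points and at most \(n^{s-2}\) choices for the rest of \(F\setminus B\).
\end{proof}

\begin{lemma}\label{lem:center}
There are a point \(z\) and a set \(A\subseteq[n]\setminus\{z\}\) with \(|A|=\Omega(n)\) such that each \(y\in A\) lies in \(\Omega(n^{s-1})\) rooted sets with root \(z\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
By Lemma~\ref{lem:unrooted}, all but \(O(n^{2s-2})=O(n^{d-1})\) edges are regular. Their images under \(\varphi\) are distinct and are not holes, so the number of holes is at most
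\[
\binom nd-\binom{n-1}{d}+O(n^{d-1})=O(n^{2s-2}).
\]
Moreover, a rooted set lies in at most \(n^{s-1}\) edges, and there are \(\Omega(n^{2s-1})\) regular edges. Hence there are at least \(\alpha n^s\) rooted sets, for some constant \(\alpha>0\).

Say that two rooted sets \emph{clash} if they intersect and have different roots. Only \(O(n^{2s-2})\) intersecting pairs \((B,B')\) of rooted sets satisfy \(|B\cap B'|\ge2\), \(c(B)\in B'\) or \(c(B')\in B\). By~\eqref{eq:hole}, the union of any other clashing pair is a hole, and each hole comes from \(O(1)\) pairs. Thus there are \(O(n^{2s-2})\) clashing pairs in total. It follows that, for some constant \(K\), at least \(\alpha n^s/2\) rooted sets each clash with at most \(Kn^{s-2}\) rooted sets.

Start with the family of these sets. As long as some point lies in at least one but fewer than \(\alpha n^{s-1}/4\) of the remaining sets, delete all remaining sets through that point. At most \(\alpha n^s/4\) sets are deleted. We are left with a nonempty family \(\cB\) in which every point has degree \(0\) or at least \(\alpha n^{s-1}/4\).

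Any two members \(B,B'\in\cB\) with a common point \(v\) have the same root. Otherwise every member of \(\cB\) through \(v\) would clash with \(B\) or with \(B'\), giving \(\alpha n^{s-1}/4\le2Kn^{s-2}\), which fails for large \(n\).

Let \(z\) be the root of some member of \(\cB\), and let \(A\) be the union of all members of \(\cB\) with root \(z\). Then \(z\notin A\). For each \(y\in A\), there are at least \(\alpha n^{s-1}/4\) members of \(\cB\) through \(y\). All of them have root \(z\), and so they lie inside \(A\). Hence \(|A|^{s-1}\ge\alpha n^{s-1}/4\), and \(|A|=\Omega(n)\) because \(s\ge2\).
\end{proof}

Fix \(z\) and \(A\) as in Lemma~\ref{lem:center}, and let
\[
\cM=\bigg\{G\in\binom{[n]\setminus\{z\}}{d}:G\cup\{z\}\notin\cF\bigg\}.
\]
Exactly \(\binom{n-1}{d}-|\cM|\) edges contain \(z\). If \(F\) is a regular edge avoiding \(z\), then \(\varphi(F)\in\cM\), since no other edge contains \(\varphi(F)\). Let \(\cU\) consist of the members of \(\cM\) that do not arise in this way, and let \(\cE\) consist of the edges that avoid \(z\) and are not regular. As \(\varphi\) is injective,
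\begin{equation}\label{eq:balance}
|\cF|=\binom{n-1}{d}-|\cU|+|\cE|.
\end{equation}
Note that every hole avoiding \(z\) belongs to \(\cU\). We write \(\deg_{\cU}(T)\) for the number of members of \(\cU\) containing \(T\).

\begin{claim}\label{claim:charge}
There is a constant \(\varepsilon>0\) such that for every \(F\in\cE\), some \(T\subseteq B_F\) satisfies \(\deg_{\cU}(T)\ge\varepsilon n^{d-|T|}\).
\end{claim}

\begin{poc}
Write \(B=B_F\), and consider the \(\Omega(n^{s-1})\) sets \(Y\in\binom{A\setminus F}{s-1}\). For each of them, \(B\cup Y\cup\{z\}\) meets \(F\) exactly in \(B\), so it is not an edge. Hence \(B\cup Y\in\cM\). If \(B\cup Y\in\cU\) for at least half of these sets \(Y\), then \(\deg_{\cU}(B)=\Omega(n^{s-1})=\Omega(n^{d-s})\), and we take \(T=B\).

Otherwise, for \(\Omega(n^{s-1})\) sets \(Y\) we have \(B\cup Y=\varphi(F_Y)\), where \(F_Y\) is a regular edge avoiding \(z\). The witness \(B_{F_Y}\) is a rooted subset of \(B\cup Y\), and its root lies in \(F_Y\) and is therefore not \(z\). Since \(B\) is not rooted, \(B_{F_Y}\ne B\), so \(B_{F_Y}\) contains a point of \(Y\subseteq A\).

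By the pigeonhole principle, there is a set \(T\subsetneq B\) with \(B_{F_Y}\cap B=T\) for \(\Omega(n^{s-1})\) sets \(Y\). For such a \(Y\), the set \(B_{F_Y}\) specifies \(s-|T|\) of its \(s-1\) points. Thus each value of \(B_{F_Y}\) occurs for at most \(n^{|T|-1}\) sets \(Y\). We obtain \(\Omega(n^{s-|T|})\) distinct rooted sets \(B'\) with
\[
T\subseteq B',\qquad z\notin B',\qquad c(B')\ne z,\qquad B'\cap A\ne\emptyset.
\]

For each such \(B'\), pick \(y\in B'\cap A\). By Lemma~\ref{lem:center}, \(y\) lies in \(\Omega(n^{s-1})\) rooted sets \(B''\) with root \(z\). At most \(sn^{s-2}\) of them meet \((B'\setminus\{y\})\cup\{c(B')\}\). For each of the others,~\eqref{eq:hole} shows that \(B'\cup B''\) is a hole. This hole contains \(T\) and avoids \(z\), so it is counted by \(\deg_{\cU}(T)\). Since each hole comes from \(O(1)\) pairs \((B',B'')\),
\[
\deg_{\cU}(T)=\Omega\big(n^{s-|T|}\cdot n^{s-1}\big)=\Omega\big(n^{d-|T|}\big).
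\]
None of the implicit constants depends on \(F\), so the claim follows.
\end{poc}

Let \(\cT\) be the family of all sets \(T\) with \(|T|\le s\) and \(\deg_{\cU}(T)\ge\varepsilon n^{d-|T|}\). By Lemma~\ref{lem:unrooted}, for each \(T\in\cT\) the number of edges \(F\in\cE\) with \(T\subseteq B_F\) is at most \(n^{s-|T|}\cdot s^2n^{s-2}=s^2n^{d-|T|-1}\). Claim~\ref{claim:charge} now gives
\[
|\cE|\le\sum_{T\in\cT}s^2n^{d-|T|-1}\le\frac{s^2}{\varepsilon n}\sum_{T\in\cT}\deg_{\cU}(T)\le\frac{2^ds^2}{\varepsilon n}\,|\cU|.
\]
For large \(n\) the right-hand side is at most \(|\cU|\), and~\eqref{eq:balance} yields \(|\cF|\le\binom{n-1}{d}\). The star attains this bound, which proves Theorem~\ref{thm:upper}.

\section{Some remarks}

The family behind~\eqref{eq:Xu} is the special case of Lemma~\ref{lem:product} in which \(|P|=m=t+1\), \(\cX=\{P\}\), and \(\cY\) consists of all \(\ell\)-subsets of \(Q\) through a fixed \((t+1)\)-set. Its overlap sets all share \(2t+2\) points, whereas ours share only two when \(2s-d\ge4\). Our choices of \(\cX\) and \(\cY\) are aimed at large \(n\), and for \(n\) close to \(2(d+1)\) the bound~\eqref{eq:Xu} can exceed the explicit bound in Theorem~\ref{thm:lower}.

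For each \(d\ge4\), the order of \(\W_{d,s}(n)-\binom{n-1}{d}\) is now known for all \(s\) except the single value \(s=\lceil\frac{d+2}{2}\rceil\). For this value we have no upper bound better than~\eqref{eq:YY}. The proof of Theorem~\ref{thm:upper} does not extend to it, because two \(s\)-sets with one common point no longer fit inside a \(d\)-set. We ask whether the orders given by Theorem~\ref{thm:lower} are correct here as well. In particular, is
\[
\W_{2s-2,s}(n)=\binom{n-1}{2s-2}+O_s(1)
\]
for every \(s\ge3\)?

\end{document}
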